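\documentclass[11pt,letterpaper,reqno,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{\scshape Hidden Motives and Threshold Disclosure:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller commits to a rule for disclosing evidence to a buyer who cannot see how profitable the sale is. Onuchic (2021) shows that the seller has an optimal rule, and that all optimal rules are described by explicit thresholds. I give a short, elementary proof. The seller's payoff depends on four moments of the concealed states, and a first-order condition in these moments yields one inequality that implies both the threshold structure and existence. The proof applies to every distribution of evidence and profitability. It leaves disclosure undetermined only on the thresholds themselves, and an example shows that this exception cannot be removed.
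\end{abstract}

\section{Introduction}

Brokers, doctors and product reviewers choose which evidence their clients get to see, and they often earn more from some sales than from others. Onuchic (2021, 2025) models such an advisor as a seller who commits to a disclosure rule, facing a buyer who does not observe the profitability of the sale. Her main theorem says that the seller has an optimal rule, and that all optimal rules take the same form: favorable evidence is shown when profitability lies above a threshold, and unfavorable evidence when it lies below. The theorem also gives a formula for the threshold.

In this paper, I give a short proof of that theorem. The original argument has three parts.\footnote{Statements about Onuchic's assumptions, proof and numbering refer to the arXiv manuscript. I have not been able to consult the text of the 2025 journal version.} A rearrangement, analyzed through the probability of sale and its covariance with profitability, gives the threshold form. A pointwise derivative of the payoff gives the formula. Existence is then obtained by solving the problem on grids, comparing two families of discretized rules, and passing to the limit.

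I replace the three parts with a single inequality. The payoff is a function of four moments of the concealed states, so I maximize it over the closure of the feasible moment vectors, a compact convex subset of $\mathbb{R}^4$. The gradient at a maximizer defines a threshold rule. The first-order condition then says that any rule whose moments are close to the maximizer is close to this threshold rule. Applied to an optimal rule, this is the characterization. Applied to a maximizing sequence, it shows that the sequence converges, which gives existence. No rearrangement, discretization or compactness theorem in a function space is used.

Section \ref{sec:env} sets out the model, and section \ref{sec:opt} states and proves the theorem. Section \ref{sec:dis} discusses \emph{ties}, the states that lie exactly on a threshold. Onuchic's proof treats ties as having probability zero. I show that this does not follow from the absence of mass points, and that her statement can fail without it. Theorem \ref{th:1} below gives her full conclusion whenever ties do have probability zero. It gives existence, and the characterization away from ties, in all cases.

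\subsection{Related Literature}

The model combines the disclose-or-conceal technology of Dye (1985) with commitment, as in Rayo and Segal (2010) and Kamenica and Gentzkow (2011). The model and the threshold formula are Onuchic's. So is the marginal value of concealment, called $g$ below, which appears with the opposite sign in the proof of her Lemma 2. The same expression is, up to sign, the ``cost of information transport'' that Malamud and Schrimpf (2021) use to study unconstrained persuasion.

The method comes from hypothesis testing. The threshold rule is a test in the sense of Neyman and Pearson (1933), and my treatment of ties is the usual randomization of such a test. The closest general work is Chernoff and Scheff\'e (1952), who study existence and optimality conditions for sets that maximize a nonlinear function of finitely many integrals. Existence in such problems is commonly derived from weak compactness, or from the closedness of the range of a vector measure (see Dvoretzky, Wald and Wolfowitz, 1951). I use instead the idea that integrands must converge when their integrals approach an exposed point of the feasible set, which is familiar from control theory (see Olech, 1966). My contribution is to show that, in the seller's problem, this idea lets one elementary inequality prove both halves of the theorem. None of the results just cited is needed in the proofs.

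\section{Environment}\label{sec:env}

A seller holds evidence about an object. I identify the evidence with the expected value $X\in\mathcal{X}=[x_{min},x_{max}]$ that a buyer assigns to the object on seeing it. A sale earns the seller a profit $Y\in\mathcal{Y}=[y_{min},y_{max}]$, where $y_{min}\geqslant0$, and the buyer does not observe $Y$. A buyer whose expected value is $x$ purchases with probability $p(x)$. The demand function $p:\mathcal{X}\to[0,1]$ is differentiable and strictly increasing.

\vskip.3cm
\noindent\textbf{Disclosure Rules.} The seller commits to a measurable rule $d:\mathcal{X}\times\mathcal{Y}\to[0,1]$, the probability of showing the evidence in each state. I mostly work with the probability of concealment, $q=1-d$, and I write $d$ and $q$ also for the random variables $d(X,Y)$ and $q(X,Y)$. The average value and profitability after non-disclosure are
\[
x^{ND}=\frac{\E[qX]}{\E[q]},\qquad y^{ND}=\frac{\E[qY]}{\E[q]}.
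\]
If $\E[q]=0$, non-disclosure is off path and these numbers do not affect payoffs. I then set $x^{ND}=x_{min}$ and $y^{ND}=0$. A rule is \emph{optimal} if it maximizes
\[
\Pi(d)=\E\big[Y\big(d\,p(X)+q\,p(x^{ND})\big)\big].
\]

\vskip.1cm
\noindent\textbf{Distributions.} The joint distribution of $(X,Y)$ is arbitrary, and ``almost surely'' refers to it. I call it \emph{diffuse} if it gives probability zero to every vertical line $\{x=x_0\}$ and to the graph $\{y=f(x)\}$ of every Borel function $f$. Every distribution with a density is diffuse. More generally, it is enough that $X$ and the conditional distributions of $Y$ given $X$ have no mass points.

\section{Optimal Disclosure}\label{sec:opt}

Theorem \ref{th:1} divides evidence into good news, above $x^{ND}$, and bad news, below it. The seller discloses good news about sufficiently profitable objects and bad news about sufficiently unprofitable ones.

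\begin{theorem}\label{th:1}
For any distribution of $(X,Y)$, the seller has an optimal rule. Given any optimal rule $d^*$, let $\bar{x}=x^{ND}$, $\bar{y}(\bar{x})=y^{ND}$, and
\begin{equation}\label{eq:ybar}
\bar{y}(x)=y^{ND}\,\frac{p'(x^{ND})(x^{ND}-x)}{p(x^{ND})-p(x)}\qquad\text{for }x\neq x^{ND}.
\end{equation}
Then, almost surely,
\begin{equation}\label{eq:strict}
d^*=\begin{cases}1,&\text{if }(X-\bar{x})(Y-\bar{y}(X))>0,\\ 0,&\text{if }(X-\bar{x})(Y-\bar{y}(X))<0.\end{cases}
\end{equation}
In particular, suppose that ties, the states with $(x-\bar{x})(y-\bar{y}(x))=0$, have probability zero, as they do under every diffuse distribution. Then, almost surely, $d^*\in\{0,1\}$ and
\[
d^*=1\ \Leftrightarrow\ (X-\bar{x})(Y-\bar{y}(X))\geqslant0.
\]
\end{theorem}

The last sentence of the theorem is Onuchic's conclusion, and it is immediate from (\ref{eq:strict}).\footnote{Onuchic lists $\mathcal{Y}$ as the range of $\bar{y}$. Wherever (\ref{eq:ybar}) falls outside $\mathcal{Y}$, replace it by the nearest endpoint of $\mathcal{Y}$. This changes the sign of $Y-\bar{y}(X)$ only when $Y\in\{y_{min},y_{max}\}$, an event of probability zero under her assumption that $Y$ has no mass points.} I now prove the theorem. Only the last step of existence when ties have positive probability, a case outside the original proof, is left to the Appendix.

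\vskip.3cm
\noindent\textbf{Four Moments.} Let $W=(1,X,Y,Yp(X))$ and $v(q)=\E[qW]$. If $v(q)=(m,a,b,c)$ with $m>0$, then $x^{ND}=a/m$ and $y^{ND}=b/m$, and the seller's gain over full disclosure is
\begin{equation}\label{eq:H}
\E\big[qY\big(p(x^{ND})-p(X)\big)\big]=b\,p(a/m)-c=:H(m,a,b,c).
\end{equation}
Set $H(0)=0$, and let $K\subset\mathbb{R}^4$ be the closure of the set of all vectors $v(q)$. It is compact and convex. Its points satisfy $m\,x_{min}\leqslant a\leqslant m\,x_{max}$ and $|b|,|c|\leqslant m\max_{y\in\mathcal{Y}}|y|$, so $H$ is defined and continuous on $K$, including at $0$. Hence $H$ has a maximum on $K$, and a rule $q$ is optimal exactly when $v(q)$ attains it.

\vskip.3cm
\noindent\textbf{One Inequality.} Let $v^*=(m,a,b,c)$ be any maximizer with $m>0$. Put $\bar{x}=a/m$ and $\eta=b/m$, and define $\bar{y}$ as in the theorem, with $(\bar{x},\eta)$ in place of $(x^{ND},y^{ND})$. The gradient of $H$ at $v^*$ is\footnote{If $\bar{x}$ is an endpoint of $\mathcal{X}$, extend $p$ beyond it along its tangent line.}
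\[
\lambda=\big(-\eta\,p'(\bar{x})\,\bar{x},\ \ \eta\,p'(\bar{x}),\ \ p(\bar{x}),\ \ -1\big),
\]
and so
\begin{align}
g:=\lambda\cdot W&=\eta\,p'(\bar{x})(X-\bar{x})+Y\big(p(\bar{x})-p(X)\big)\label{eq:g}\\
&=-\big(p(X)-p(\bar{x})\big)\big(Y-\bar{y}(X)\big).\nonumber
\end{align}
Because $p$ is strictly increasing, $g$ has the same sign as $-(X-\bar{x})(Y-\bar{y}(X))$. Thus $\hat{q}=\mathbf{1}\{g>0\}$ is the threshold rule, and $\{g=0\}$ is the set of ties.

The segment from $v^*$ to $v(\hat{q})$ lies in $K$, and $H$ is largest at $v^*$. Differentiating along this segment gives $\lambda\cdot v(\hat{q})\leqslant\lambda\cdot v^*$. Also, every rule $q$ satisfies $g\,(\hat{q}-q)=|g|\,|\hat{q}-q|$ in every state. Therefore, for every $q$,
\begin{equation}\label{eq:key}
\E\big[\,|g|\,|\hat{q}-q|\,\big]=\lambda\cdot\big(v(\hat{q})-v(q)\big)\leqslant\lambda\cdot\big(v^*-v(q)\big).
\end{equation}

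\vskip.1cm
\noindent\textbf{Threshold Structure.} Let $d^*=1-q$ be optimal. If $\E[q]>0$, take $v^*=v(q)$. The right side of (\ref{eq:key}) is zero, so $q=\hat{q}$ almost surely on $\{g\neq0\}$. This is (\ref{eq:strict}). If $\E[q]=0$, then $d^*=1$ almost surely and the product in (\ref{eq:strict}) is $(X-x_{min})Y\geqslant0$, so (\ref{eq:strict}) holds again.

\vskip.3cm
\noindent\textbf{Existence.} If $0$ maximizes $H$ on $K$, full disclosure is optimal. Otherwise, take a maximizer $v^*$, which has $m>0$, and rules $q_n$ with $v(q_n)\to v^*$. By (\ref{eq:key}), $\E[\,|g|\,|\hat{q}-q_n|\,]\to0$. Since $|\hat{q}-q_n|\leqslant\mathbf{1}\{|g|<\varepsilon\}+|g|\,|\hat{q}-q_n|/\varepsilon$, letting $n\to\infty$ and then $\varepsilon\downarrow0$ gives
\begin{equation}\label{eq:conv}
\E\big[\,|\hat{q}-q_n|\,\mathbf{1}\{g\neq0\}\big]\to0.
\end{equation}
If ties have probability zero, then $v(\hat{q})=\lim v(q_n)=v^*$, so $\hat{q}$ is optimal. If they do not, the Appendix shows that $\hat{q}$ becomes optimal after a suitable randomization on the ties.\qed

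\section{Discussion of the Assumptions}\label{sec:dis}

\noindent\textbf{Ties.} Onuchic assumes that the joint distribution and its marginals have no mass points, and infers that ties can be ignored (see the proof of her Fact 2). For affine $p$, the threshold $\bar{y}$ is constant, and it is indeed enough that $X$ and $Y$ have no mass points. For general $p$, it is not. Let the evidence reveal the object's value, and take
\[
X\sim U[0,1],\qquad Y=1+X,\qquad p(x)=\frac{x}{1+x}.
\]
There are no mass points. But $Yp(X)=X$, and $y^{ND}p(x^{ND})=x^{ND}$ whenever $\E[q]>0$. So $\Pi(d)=\E[dX]+\E[qX]=1/2$ for every rule. In particular $d\equiv1/2$ is optimal, although it never takes the values $0$ or $1$. For this rule (\ref{eq:ybar}) gives $\bar{y}(x)=1+x$, so every state in the support is a tie. The last sentence of Theorem \ref{th:1} therefore needs a condition on ties, which should be read as part of the original statement.

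\vskip.3cm
\noindent\textbf{Full Disclosure.} Formula (\ref{eq:ybar}) has no meaning under full disclosure until the off-path values of $x^{ND}$ and $y^{ND}$ are specified. The next result is not used in the proof of Theorem \ref{th:1}. It shows that my choice of those values plays no role for diffuse distributions.

\begin{proposition}\label{pr:1}
If the distribution of $(X,Y)$ is diffuse, every optimal rule conceals evidence with positive probability.
\end{proposition}

\vskip.1cm
\noindent\textbf{Negative Profitability.} The proof of Theorem \ref{th:1} uses $y_{min}\geqslant0$ only in the off-path case. Existence, and the characterization of optimal rules that conceal with positive probability, hold without change when profitability can be negative. This is the extension that Onuchic mentions in a footnote to her section 5.1.

\section*{References}

\noindent Chernoff, H., and H. Scheff\'e. (1952) ``A Generalization of the Neyman-Pearson Fundamental Lemma.'' \emph{Annals of Mathematical Statistics}, \textbf{23}: 213--225.

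\vskip.3cm\noindent Dvoretzky, A., A. Wald, and J. Wolfowitz. (1951) ``Relations among Certain Ranges of Vector Measures.'' \emph{Pacific Journal of Mathematics}, \textbf{1}: 59--74.

\vskip.3cm\noindent Dye, R. A. (1985) ``Disclosure of Nonproprietary Information.'' \emph{Journal of Accounting Research}, \textbf{23}: 123--145.

\vskip.3cm\noindent Kamenica, E., and M. Gentzkow. (2011) ``Bayesian Persuasion.'' \emph{American Economic Review}, \textbf{101}: 2590--2615.

\vskip.3cm\noindent Malamud, S., and A. Schrimpf. (2021) ``Persuasion by Dimension Reduction.'' \emph{Working paper}, arXiv:2110.08884.

\vskip.3cm\noindent Neyman, J., and E. S. Pearson. (1933) ``On the Problem of the Most Efficient Tests of Statistical Hypotheses.'' \emph{Philosophical Transactions of the Royal Society A}, \textbf{231}: 289--337.

\vskip.3cm\noindent Olech, C. (1966) ``Extremal Solutions of a Control System.'' \emph{Journal of Differential Equations}, \textbf{2}: 74--101.

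\vskip.3cm\noindent Onuchic, P. (2021) ``Advisors with Hidden Motives.'' \emph{Working paper}, arXiv:2103.07446, first posted in 2021 and later revised.

\vskip.3cm\noindent Onuchic, P. (2025) ``Advisors with Hidden Motives.'' \emph{Games and Economic Behavior}, \textbf{153}: 431--450.

\vskip.3cm\noindent Rayo, L., and I. Segal. (2010) ``Optimal Information Disclosure.'' \emph{Journal of Political Economy}, \textbf{118}: 949--987.

\section*{Appendix}

\subsection*{Proof of Theorem \ref{th:1}: Existence with Ties}

Keep $v^*$, $g$, $\hat{q}$ and $q_n$ from the main text, and let $\mathcal{R}$ be the set of rules that equal $\hat{q}$ on $\{g\neq0\}$. The numbers $\E[r(X-\bar{x})]$, for $r\in\mathcal{R}$, form a closed interval: the set is convex, and its endpoints are reached by concealing exactly the ties with $X<\bar{x}$, or exactly those with $X>\bar{x}$.

Let $r_n\in\mathcal{R}$ equal $q_n$ on the ties. By (\ref{eq:conv}), $\E|r_n-q_n|\to0$, and so $\E[r_n(X-\bar{x})]\to a-m\bar{x}=0$. Hence some $r\in\mathcal{R}$ has $\E[r(X-\bar{x})]=0$. This rule either conceals with probability zero or induces $x^{ND}=\bar{x}$. In both cases, (\ref{eq:H}) and (\ref{eq:g}) give
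\begin{align*}
H(v(r))&=\E\big[rY\big(p(\bar{x})-p(X)\big)\big]=\E[rg]=\E[\hat{q}g]\\
&\geqslant\lim_n\E[q_ng]=\lambda\cdot v^*=b\,p(\bar{x})-c=H(v^*).
\end{align*}
So $r$ is optimal.\qed

\subsection*{Proof of Proposition \ref{pr:1}}

The argument pools two states at a time, as in Rayo and Segal (2010). Suppose full disclosure is optimal, so that $H\leqslant0$ on $K$. Let $(x_0,y_0)$ and $(x_1,y_1)$ belong to the support $S$ of $(X,Y)$, with $x_0<x_1$. Take disjoint balls $B_0$ and $B_1$ centered at these points, and let $\varepsilon=\min_i\Prob(B_i)$. For $t\in[0,1]$, conceal with probability $\varepsilon(1-t)/\Prob(B_0)$ on $B_0$, with probability $\varepsilon t/\Prob(B_1)$ on $B_1$, and nowhere else. Dividing $H\leqslant0$ by $\varepsilon$ and shrinking the balls gives
\[
\big((1-t)y_0+ty_1\big)\,p\big((1-t)x_0+tx_1\big)\leqslant(1-t)\,y_0\,p(x_0)+t\,y_1\,p(x_1).
\]
The two sides agree at $t=0$ and at $t=1$. Write $s=(p(x_1)-p(x_0))/(x_1-x_0)>0$. Comparing derivatives at the two endpoints gives $y_0\,p'(x_0)\leqslant y_1s$ and $y_0s\leqslant y_1\,p'(x_1)$. Since $y_0,y_1\geqslant0$, it follows that
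\begin{equation}\label{eq:mono}
y_0^2\,p'(x_0)\leqslant y_1^2\,p'(x_1),\qquad\text{and}\qquad p'(x_1)>0\ \text{ if }y_0>0.
\end{equation}

Let $U$ be the set of $x$ for which $S$ contains two points $(x,\ell_x)$ and $(x,u_x)$ with $\ell_x<u_x$. By (\ref{eq:mono}), the open intervals $\big(\ell_x^2\,p'(x),\,u_x^2\,p'(x)\big)$, for $x\in U$, are pairwise disjoint, and they are nonempty except possibly at the smallest element of $U$. Hence $U$ is countable. The points of $S$ with $x\notin U$ lie on the graph of $x\mapsto\max\{y:(x,y)\in S\}$, which is a Borel function because $S$ is compact. So $S$ is covered by countably many vertical lines and one graph, and the distribution is not diffuse.\qed

\end{document}
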